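\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[title]{appendix}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Competition in rivers and river networks:\\ the sharp threshold for selection of fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a uniform river with a free outflow, the faster of two otherwise identical diffusers excludes the slower one. We determine exactly how much loss at the outlet this principle tolerates. Let the loss be $b$ times the advective flux. We prove that the faster diffuser wins for all diffusion rates, flow speeds, growth rates and river lengths if and only if $b\le\sqrt2$. The same constant governs a confluence with a free outflow: the faster diffuser always wins if the longest tributary carries at least $1/\sqrt2$ of the discharge, and this fraction cannot be lowered. For weak flows on an arbitrary tree network, we give an explicit index whose sign decides whether the fastest or the slowest of any number of competitors excludes all the others.
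\end{abstract}

\section{Introduction}

Random movement allows a stream population to hold its position against the current, but it also carries individuals to the outlet, where they are lost. Speirs and Gurney \cite{SG} described how these two effects determine persistence in a single reach. Their model was extended to river networks in \cite{Ramirez,SCA}. Jin, Peng and Shi \cite{JPS} established the threshold dynamics of one species on a general metric tree and proposed the study of interacting species in this setting.

The basic question about interacting species is which rate of movement a river selects. In a closed heterogeneous habitat without flow, the slower of two diffusers wins \cite{Hastings,DHMP}. A current can reverse this outcome, depending on the conditions at the outlet. Suppose that the loss there is $b$ times the advective flux, so that $b=0$ is a closed outlet, $b=1$ is free flow, and $b=\infty$ is a hostile outlet. Lou and Lutscher \cite{LL} proved that in a homogeneous river the faster diffuser always wins when $b=1$. Lou and Zhou \cite{LZ} extended this to $0\le b<1$, and showed that the picture changes when $b>3/2$. Hao, Lam and Lou \cite{HLL} proved that the critical river length decreases with the diffusion rate exactly when $b\le3/2$, and that for $b<3/2$ the faster diffuser wins if both rates are large. However, they also found values $b<3/2$ with several evolutionarily stable rates. To our knowledge, the range of $b$ in which fast diffusion always wins has remained undetermined, and no value $b>1$ was known to belong to it. The difficulty is that steady states increase along the river when $b\le1$, but are not monotone when $b>1$.

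Less is known for networks. Patch models are studied in \cite{JLL,CSSW,YC}. For a Y-shaped metric graph, the invasion analysis of Vasilyeva, Smith and Lutscher \cite{VSL} shows that either fast or intermediate dispersal may be favored, depending on the branch lengths. With three or more competitors the system is not monotone, and the problem is difficult even without flow \cite{QW,YL}. In advective environments, He and Zhou \cite{HZ} obtained exclusion results for many species with large diffusion rates.

The purpose of this paper is to find the exact limits of selection for fast diffusion. We prove three results.
\begin{enumerate}
\item In a single river, the faster of two diffusers wins for all values of the other parameters if and only if $b\le\sqrt2$ (Theorems \ref{river} and \ref{sharp}, together with \cite{LZ} for $b<1$).
\item In a network with one confluence and a free outflow, the faster diffuser wins whenever the longest tributary carries at least $1/\sqrt2$ of the discharge. This fraction is optimal (Theorem \ref{star}).
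\item On any tree with a weak flow, and for any number of species, the fastest or the slowest species wins if an explicit index is positive or negative, respectively, over the range of their diffusion rates (Theorem \ref{weak}).
\end{enumerate}
The first two results involve no small or large parameter. They rest on an ordering theorem for a system of Riccati equations, which we prove by combining a sharp integral estimate with a rearrangement inequality.

Section \ref{model} describes the model. Section \ref{exclusion} states the ordering theorem and applies it to a single river. Section \ref{index} treats weak flows and shows that $\sqrt2$ is optimal. Section \ref{structure} concerns the influence of the network structure. The longer proofs are in the appendices.

\section{Model}\label{model}

\subsection{The river network}

Let $G$ be a finite metric tree. Each edge $k_j$ is identified with $[0,l_j]$ and oriented downstream, and a prime denotes the derivative in this direction. There is one downstream boundary vertex $e_0$, the \emph{mouth}, which lies on the edge $k_0$. The other boundary vertices are \emph{sources}. Each interior vertex is a \emph{confluence} and has exactly one outgoing edge.

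The edge $k_j$ has cross-sectional area $A_j>0$, and the water has the same speed $q>0$ on all edges. Conservation of water gives $A_{\rm out}=\sum_{\rm in}A_j$ at each confluence. Thus the areas at the sources add up to $A_0$. Superscripts denote restrictions to edges, and
\[
\int_G\varphi=\sum_jA_j\int_0^{l_j}\varphi^j\,dx .
\]
A function $z$ that is continuous on each closed edge is called \emph{balanced} if
\[
A_{\rm out}z^{\rm out}=\sum_{\rm in}A_jz^j\quad\text{at every confluence}.
\]
Its outgoing value is then a weighted average of its incoming values. A \emph{single river} is the case $G=[0,L]$.

\subsection{The competition model}

Consider $N\ge2$ species with diffusion rates $d_1>\dots>d_N>0$ and a common growth rate $r>0$. Their densities satisfy
\begin{equation}\label{system}
\begin{cases}
\partial_tu_i=d_iu_i''-qu_i'+(r-U)u_i,\quad U=\sum_{l=1}^Nu_l,&\text{on the edges},\\
d_iu_i'-qu_i=0&\text{at the sources},\\
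d_iu_i'-qu_i=-bqu_i&\text{at }e_0,\\
u_i\text{ is continuous and }u_i'\text{ is balanced}.
\end{cases}
\end{equation}
We assume $b\ge1$ throughout. All initial densities are continuous, nonnegative and not identically zero.

We use the maximum principles, comparison principles and parabolic estimates on trees in \cite[Appendix A]{JPS}. They imply that solutions are global and positive for $t>0$, and that $\limsup_{t\to\infty}\max_Gu_i\le r$. For $N=2$ the system preserves the \emph{competitive order}, in which a pair is larger if its first component is larger and its second is smaller.

\section{The eigenvalue problem and competitive exclusion}\label{exclusion}

\subsection{The principal eigenvalue and the Riccati equation}

For $h\in C(G)$ that is smooth on each edge, let $\lambda(d,h)$ be the principal eigenvalue of
\[
d\varphi''-q\varphi'+h\varphi=\lambda\varphi
\]
with the vertex conditions of \eqref{system} for the rate $d$. Its eigenfunction is positive on $G$ \cite[Proposition 3.1]{JPS}. In the absence of competitors, species $i$ converges to a steady state $\theta_i$. This is the unique positive steady state if $\lambda(d_i,r)>0$, and it is zero otherwise \cite[Theorem 3.3]{JPS}.

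We say that species $i$ \emph{excludes} the others if every solution of \eqref{system} satisfies $u_i\to\theta_i$ and $u_l\to0$ for $l\ne i$, uniformly on $G$ as $t\to\infty$. The next lemma is a standard consequence of monotonicity; compare \cite{HSW}.

\begin{Lemma}\label{criterion}
Let $N=2$. Suppose that $\lambda(d_1,r-u_1-u_2)>0$ for every nonnegative steady state with $u_2>0$. Then species $1$ excludes species $2$.
\end{Lemma}

\begin{proof}
Comparison with the single-species equations gives $\limsup_{t\to\infty}\max_G(u_i-\theta_i)\le0$. If $\theta_2=0$, then $u_2\to0$. Comparison with the logistic equation of growth rate $r-\eta$, with $\eta\downarrow0$, then gives $u_1\to\theta_1$.

Let $\theta_2>0$. Then $\lambda=\lambda(d_1,r-\theta_2)>0$; let $\varphi$ be its eigenfunction, with $\max\varphi=1$. Choose $\eta>0$ with $\eta\max\theta_2<\lambda/2$. For some $t_0$ and some $\varepsilon\in(0,\lambda/2)$, we have $u_1\ge\varepsilon\varphi$ and $u_2\le(1+\eta)\theta_2$ at time $t_0$. At the pair $(\varepsilon\varphi,(1+\eta)\theta_2)$, the right-hand sides of the two equations are
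\[
\varepsilon\varphi(\lambda-\eta\theta_2-\varepsilon\varphi)\ge0,\qquad
-(1+\eta)\theta_2(\eta\theta_2+\varepsilon\varphi)\le0 .
\]
The solution starting from this pair therefore increases in the competitive order. It converges to a steady state with positive first component. A coexistence state would have $\lambda(d_1,r-u_1-u_2)=0$, so the limit is $(\theta_1,0)$. The conclusion follows by comparison.
\end{proof}

As in \cite{LL,LZ}, we work with logarithmic derivatives. Given a nonnegative steady state of \eqref{system}, put
\[
a_i=\frac q{d_i},\qquad c_i=\frac{u_i}{d_i},\qquad g=\frac{r-U}q,\qquad f(z)=z(1-z).
\]
Let $z_i$ be the balanced solution of $z_i'=a_if(z_i)-g$ with $z_i=1$ at the sources. It is constructed by integrating downstream, and it can cease to exist only by tending to $-\infty$.

\begin{Lemma}\label{shoot}
If $\lambda(d_i,r-U)\le0$, then $z_i$ exists on $G$ and $z_i(e_0)\ge1-b$. If $u_i>0$, then $z_i=u_i'/(a_iu_i)$ and $z_i(e_0)=1-b$.
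\end{Lemma}

\begin{proof}
Let $\varphi$ be the principal eigenfunction. The function $\hat z=\varphi'/(a_i\varphi)$ is balanced and satisfies $\hat z'=a_if(\hat z)-g+\lambda/q$. It equals $1$ at the sources and $1-b$ at $e_0$. Hence $z_i\ge\hat z$ when $\lambda\le0$. If $u_i>0$, we have $\lambda=0$ and may take $\varphi=u_i$.
\end{proof}

On an edge $[0,L]$ that starts at a source, we thus obtain the initial value problem
\begin{equation}\label{R}
\begin{gathered}
z_i'=a_if(z_i)-g,\qquad c_i'=a_iz_ic_i,\qquad g'=-\sum_{i=1}^Nc_iz_i,\\
z_i(0)=1,\qquad c_i\ge0,\qquad 0<a_1<\dots<a_N .
\end{gathered}
\end{equation}
An absent species has $c_i\equiv0$. The following ordering theorem is the central result of the paper. It is proved in Appendix \ref{appA}.

\begin{Proposition}\label{order}
Consider a solution of \eqref{R} on $[0,L]$, where $L>0$ and $N\ge2$.
\begin{enumerate}
\item[\rm(i)] The numbers $z_1(L),\dots,z_N(L)$ cannot have a common value in $[1-\sqrt2,0]$.
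\item[\rm(ii)] Let $N=2$ and $g>0$ on $[0,L]$. If $z_2(L)\le z_1(L)$, then $z_1(L)<1-\sqrt2$.
\item[\rm(iii)] If $z_N(L)\le0$ or $g(L)>0$, then $g>0$ on $[0,L]$.
\end{enumerate}
\end{Proposition}

\subsection{Exclusion in a single river}

\begin{Theorem}\label{river}
Let $G=[0,L]$ and $1\le b\le\sqrt2$. The following hold for all $L,q,r>0$ and all diffusion rates.
\begin{enumerate}
\item[\rm(i)] If $N=2$, the faster diffuser excludes the slower one.
\item[\rm(ii)] For every $N$, a nonnegative steady state has at most one nonzero component.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (i), take a steady state with $u_2>0$ and suppose that $\lambda(d_1,r-U)\le0$. Lemma \ref{shoot} gives
\[
z_1(L)\ge z_2(L)=1-b\in[1-\sqrt2,0].
\]
This contradicts parts (iii) and (ii) of Proposition \ref{order}. Hence Lemma \ref{criterion} applies. For (ii), apply Proposition \ref{order}(i) to the species that are present.
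\end{proof}

\section{The selection index $S$}\label{index}

\subsection{Definition of $S$ and competition in weak flows}

For $\kappa>0$, let $\zeta_\kappa$ be the unique minimizer of
\begin{equation}\label{energy}
\int_G\big(\zeta'^2+\kappa^2\zeta^2\big)
\end{equation}
among balanced functions that are $H^1$ on each edge, equal $1$ at the sources and equal $1-b$ at $e_0$. The Euler--Lagrange conditions say that $\zeta_\kappa''=\kappa^2\zeta_\kappa$ on each edge and that $\zeta_\kappa'$ is continuous on $G$. The function $\zeta_\kappa$ depends smoothly on $\kappa$. Define
\[
S(\kappa)=\int_G\zeta_\kappa(1-\zeta_\kappa),\qquad
I=\Big[\sqrt{r/d_1},\sqrt{r/d_N}\Big].
\]
We call $S$ the \emph{selection index}. The function $S$ depends only on the network and on $b$. The next theorem is proved in Appendix \ref{appB}.

\begin{Theorem}\label{weak}
Fix $G$, $b$, $r$, $N$ and $d_1>\dots>d_N$, and suppose that $S$ has no zero in $I$. There is $q_0>0$ such that for $0<q<q_0$ all $\theta_i$ are positive, and
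\begin{enumerate}
\item[\rm(i)] the fastest species excludes the others if $S>0$ on $I$;
\item[\rm(ii)] the slowest species excludes the others if $S<0$ on $I$.
\end{enumerate}
\end{Theorem}

\subsection{Calculation of $S$ and optimality of $\sqrt2$}

\begin{Lemma}\label{limit}
On every network, $\lim_{\kappa\to\infty}\kappa S(\kappa)=A_0(2-b^2)/2$.
\end{Lemma}

\begin{proof}
Near a boundary vertex, let $s$ be the distance to it. Define $\tilde\zeta=e^{-\kappa s}$ near each source and $\tilde\zeta=(1-b)e^{-\kappa s}$ near $e_0$. Extend $\tilde\zeta$ by zero using fixed smooth cutoffs with disjoint supports that avoid the confluences. The residual $\tilde\zeta''-\kappa^2\tilde\zeta$ is exponentially small in $\kappa$. Testing the equation for $\zeta_\kappa-\tilde\zeta$ with this difference gives
\[
\kappa^2\|\zeta_\kappa-\tilde\zeta\|_{L^2}\le\|\tilde\zeta''-\kappa^2\tilde\zeta\|_{L^2}.
\]
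So we may compute $S$ with $\tilde\zeta$. Up to exponentially small errors, the sources together contribute $A_0/(2\kappa)$ and the mouth contributes $A_0(1-b^2)/(2\kappa)$.
\end{proof}

Theorem \ref{weak} and Lemma \ref{limit} give the converse of Theorem \ref{river}(i), on every network.

\begin{Theorem}\label{sharp}
Fix $G$, $b\ne\sqrt2$ and $d_1>\dots>d_N$. For every sufficiently large $r$ there is $q_0>0$ with the following property. If $0<q<q_0$, then each species can persist alone, and the species that excludes all the others is the fastest if $b<\sqrt2$ and the slowest if $b>\sqrt2$.
\end{Theorem}

Multiplying all edge lengths by $R$ replaces $S(\kappa)$ by $RS(R\kappa)$. Hence one may keep $r$ fixed in Theorem \ref{sharp} and lengthen the network instead.

The index also accounts for the number $3/2$ in \cite{LZ,HLL}. In a single river, $\zeta_\kappa\to1-bx/L$ as $\kappa\to0$, so that $S(0+)=A_0Lb(3-2b)/6$. Thus $3/2$ is the threshold for rivers that are short compared with $\sqrt{d/r}$, and $\sqrt2$ is the threshold for long ones.

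\section{The influence of the network structure on competition}\label{structure}

We return to arbitrary flow speeds. Branching does not alter Theorem \ref{river}(i) if all flow paths have the same length. This covers the merging radial trees in \cite{SCA,JPS} with uniform flow speed, and it requires no symmetry of the tree or of the areas.

\begin{Corollary}
Suppose that all sources are at the same distance $L$ from the mouth. If $N=2$ and $1\le b\le\sqrt2$, then the faster diffuser excludes the slower one.
\end{Corollary}

\begin{proof}
A solution on $[0,L]$, composed with $x=L-\operatorname{dist}(\cdot,e_0)$, is a solution on $G$. At time $1$, any solution on $G$ lies between two pairs of positive constants in the competitive order. By Theorem \ref{river}, the solutions starting from both pairs converge to $(\theta_1,0)$.
\end{proof}

Unequal flow paths have a different effect. A short tributary brings in water that holds few individuals, and it dilutes the population of the main stream. Seen from upstream, the confluence then resembles an outlet with $b>1$. The next theorem, proved in Appendix \ref{appC}, gives the exact limit on this dilution.

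\begin{Theorem}\label{star}
Let $G$ consist of tributaries $k_1,\dots,k_n$, $n\ge2$, which merge at one vertex into $k_0$. Let $b=1$ and $l_1\ge l_2,\dots,l_n$.
\begin{enumerate}
\item[\rm(i)] If $A_1\ge A_0/\sqrt2$ and $N=2$, then the faster diffuser excludes the slower one, for all such lengths, all $q,r>0$ and all diffusion rates.
\item[\rm(ii)] Fix any areas with $A_1<A_0/\sqrt2$, any $r>0$ and any rates $d_1>\dots>d_N$. There are lengths with $l_1>l_2,\dots,l_n$ such that, for all small $q$, each species can persist alone and the slowest species excludes the others.
\end{enumerate}
\end{Theorem}

\section{Discussion}

A fast diffuser gains near a source, where it reaches resources that the current leaves unused. It loses near an outlet where the density falls. In a long river with a weak flow, the gain and the loss are in the ratio $1:(b^2-1)$. Theorem \ref{river} shows that this limit determines the threshold for all parameters: when $b\le\sqrt2$, no choice of length, flow, growth rate or diffusion rates reverses selection. At a confluence, the corresponding ratio is the total discharge divided by the discharge of the longest tributary. Short tributaries near the mouth can reverse selection once they supply more than $1-1/\sqrt2\approx29\%$ of the water.

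Some questions are not settled here. For three or more species at arbitrary flow speed, we rule out coexistence at equilibrium in a single river, but we prove global convergence only for weak flows. We do not have a version of Theorem \ref{star}(i) for several confluences. For $b>\sqrt2$, the outcome at intermediate flow speeds remains to be classified.

\begin{appendices}

\section{Proof of Proposition \ref{order}}\label{appA}

\subsection{Signs, and proof of part (iii)}

For $i<j$, system \eqref{R} gives
\begin{equation}\label{diff}
(z_j-z_i)'=(a_j-a_i)f(z_j)+a_i(1-z_i-z_j)(z_j-z_i).
\end{equation}

\begin{Lemma}\label{signs}
Suppose that $g>0$ on $[0,X)$, where $0<X\le L$.
\begin{enumerate}
\item[\rm(a)] $z_i<1$ on $(0,X]$.
\item[\rm(b)] If $z_i(x)\le0$ and $x<X$, then $z_i$ is strictly decreasing on $[x,X]$.
\item[\rm(c)] If $i<j$, $0<x\le X$ and $z_j(x)\ge0$, then $z_i(x)<z_j(x)$.
\end{enumerate}
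\end{Lemma}

\begin{proof}
Part (a) follows from $(1-z_i)'=g-a_iz_i(1-z_i)$. Part (b) holds because $z_i'\le-g$ wherever $z_i\le0$. In (c), parts (a) and (b) give $f(z_j)>0$ on $(0,x)$, and we integrate \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}(iii)]
The functions $y_i=c_iz_i$ and $g$ solve the linear system
\begin{equation}\label{lin}
y_i'=a_iy_i-c_ig,\qquad g'=-\sum_iy_i .
\end{equation}
Suppose that there is a first point $X\in[0,L]$ with $g(X)\le0$. We claim that $z_N(X)>0$, that $\sum_iy_i(X)\ge0$, and that for some $m$,
\[
y_i(X)\le0\quad(i<m),\qquad y_i(X)\ge0\quad(i\ge m).
\]
This is clear if $X=0$. If $X>0$, then $g(X)=0$ and $\sum_iy_i(X)=-g'(X)\ge0$. By Lemma \ref{signs}(b) and (c), $z_j(X)\le0$ implies $z_i(X)<0$ for all $i<j$. If $z_N(X)\le0$, it follows that all $y_i(X)$ vanish. Then \eqref{lin} gives $g\equiv0$, contrary to $g(0)>0$. So $z_N(X)>0$, and we take for $m$ the least index with $z_m(X)>0$.

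For $x\ge X$ the claim gives
\[
Y(x):=\sum_ie^{a_i(x-X)}y_i(X)\ge e^{a_m(x-X)}\sum_iy_i(X)\ge0 .
\]
By \eqref{lin},
\[
(-g)'(x)=Y(x)+\int_X^x\sum_ie^{a_i(x-s)}c_i(s)\,(-g)(s)\,ds,\qquad(-g)(X)\ge0 .
\]
The kernel is nonnegative, so successive approximation yields $g\le0$ on $[X,L]$. Hence $z_N'\ge a_N(1-z_N)z_N$ there, and $z_N(L)>0$. Thus both alternatives in the hypothesis fail.
\end{proof}

\subsection{A rearrangement inequality}

\begin{Lemma}\label{rearr}
Let $g\in C^1([0,T])$ be positive and nonincreasing, and let $0<a<\tilde a$. Suppose that
\[
p'=g-af(p),\qquad\tilde p'=g-\tilde af(\tilde p),\qquad p(0)=\tilde p(0)=0,
\]
that $0\le\tilde p\le p\le1$, and that $p(T)=1$ and $\tilde p(T)>1/2$. Then
\[
\int_0^Tf(\tilde p)\,dx\ge\int_0^Tf(p)\,dx .
\]
\end{Lemma}

\begin{proof}
We have $p''\le-af'(p)p'$, so once $p'$ is nonpositive it stays nonpositive. The same holds for $\tilde p$. Since $p'(T)=g(T)>0$, we get $p'>0$ on $[0,T]$. Let $X$ be the inverse function of $p$, and let $\bar x$ be the first point with $\tilde p=1/2$. Since $\tilde p(T)>1/2$, we have $\tilde p'>0$ on $[0,\bar x]$ and $\tilde p\ge1/2$ on $[\bar x,T]$. In particular, $g(\bar x)>\tilde a/4$.

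The function $R=p'-\tilde p'=\tilde af(\tilde p)-af(p)$ satisfies $R(0)=0$ and
\[
R'=\big(\tilde af'(\tilde p)-af'(p)\big)\tilde p'-af'(p)R .
\]
On $[0,\bar x]$ the first term is nonnegative, because $f'(\tilde p)\ge\max\{0,f'(p)\}$. Hence $R\ge0$ there.

For $0<s<1/2$, the set $\{f\ge f(s)\}$ is $[s,1-s]$. By the layer-cake formula it suffices to prove that
\begin{equation}\label{levels}
X(1-s)-X(s)\le\big|\{x:s\le\tilde p(x)\le1-s\}\big| .
\end{equation}
Suppose first that $\max\tilde p>1-s$. Then $\tilde p$ increases through every level $y\in[s,1-s]$, and does so no earlier than $p$. As $g$ is nonincreasing and $\tilde a>a$, its speed at level $y$ is at most that of $p$. This gives \eqref{levels}.

Now suppose that $\tilde p\le1-s$. Let $x_*<\bar x$ be the point with $\tilde p(x_*)=s$. The right-hand side of \eqref{levels} is $T-x_*$. Put $g_*=g(x_*)>\tilde a/4$ and
\[
\Theta(y)=\int_0^y\frac{d\eta}{g_*-af(\eta)},\qquad\Phi=\Theta(p)-2\Theta(\tilde p).
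\]
The symmetry of $f$ gives $\Theta(1-y)=\Theta(1)-\Theta(y)$. Thus $\Phi(0)=0$ and $\Phi(\bar x)\le0$.

We claim that $\Phi(x_*)\le0$. On $[0,x_*]$ we have $g\ge g_*$, and so
\[
\frac{p'}{\tilde p'}=1+\frac R{g-\tilde af(\tilde p)}
\le1+\frac R{g_*-\tilde af(\tilde p)}
=\frac{g_*-af(p)}{g_*-\tilde af(\tilde p)} .
\]
On $[x_*,\bar x]$ the inequality is reversed. Therefore $\Phi'\le\chi(\tilde p)\tilde p'$ on $[0,x_*]$ and $\Phi'\ge\chi(\tilde p)\tilde p'$ on $[x_*,\bar x]$, where
\[
\chi(y)=\frac1{g_*-\tilde af(y)}-\frac2{g_*-af(y)} .
\]
The sign of $\chi$ is that of $(2\tilde a-a)f-g_*$, which increases on $[0,1/2]$. If $\chi(s)\le0$, it follows that $\Phi(x_*)\le\Phi(0)$. Otherwise $\Phi(x_*)\le\Phi(\bar x)$. This proves the claim.

Let $y_-\le y_+$ be the numbers $p(x_*)$ and $1-s$ in increasing order, so that $y_-\ge s$. The claim is equivalent to
\[
\Theta(y_-)-\Theta(s)\le\Theta(1)-\Theta(y_+).
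\]
We have $p'\ge g_*-af(p)$ before $x_*$, and the reverse inequality after $x_*$. Hence
\[
X(y_-)-X(s)\le\Theta(y_-)-\Theta(s)\le\Theta(1)-\Theta(y_+)\le T-X(y_+).
\]
Since $X(y_-)+X(y_+)=x_*+X(1-s)$, this is \eqref{levels}.
\end{proof}

\subsection{Proof of parts (i) and (ii)}

Suppose that $z_1(L)=\dots=z_N(L)=-\beta$ with $0\le\beta\le\sqrt2-1$. By part (iii), $g>0$ on $[0,L]$. Lemma \ref{signs} shows that $\beta>0$, that each $z_i$ has a unique zero $x_i$, and that $0<x_1<\dots<x_N<L$. Moreover,
\begin{equation}\label{top}
z_i\le z_N\quad\text{on }[0,L].
\end{equation}
On $[0,x_N]$ this is Lemma \ref{signs}(c). On $[x_N,L]$, where $f(z_N)\le0$, it follows by integrating \eqref{diff} backward from $L$.

Write $z=z_N$ and $a=a_N$, and put
\[
v=-z'=g-af(z),\qquad K=\sum_ic_i,\qquad M=\max_{[0,x_N]}K,\qquad\gamma=g(x_N)=v(x_N).
\]
By \eqref{top}, $g'\ge-Kz$. Therefore
\begin{equation}\label{vprime}
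v'\ge-Kz+a(1-2z)v .
\end{equation}
In Steps 1--3 we prove that $\int_0^Lf(z)\,dx>0$. We do not assume that $z$ is monotone on $[0,x_N]$.

\medskip
\noindent\emph{Step 1. A lower bound for $v$ downstream of $x_N$.}
Let $\alpha=0$ on $[0,x_1)$, $\alpha=a_j$ on $[x_j,x_{j+1})$, and $\alpha=a$ on $[x_N,L]$. On each of these intervals,
\[
(K+\alpha g)'=\sum_i(a_i-\alpha)c_iz_i\ge0 ,
\]
and the jumps of $K+\alpha g$ are positive. Hence $M\le K+ag\le K+av$ on $[x_N,L]$.

On this interval $v>0$, so we may write $v=V(\tau)$ with $\tau=-z\in[0,\beta]$. Then $V(0)=\gamma>0$, and \eqref{vprime} gives
\begin{equation}\label{Vode}
V\frac{dV}{d\tau}\ge K\tau+a(1+2\tau)V\ge M\tau+a(1+\tau)V .
\end{equation}
Let $\mu_0$ be the positive root of $\mu^2=a\mu+M$. We claim that
\begin{equation}\label{Vbounds}
V(\tau)^2>\gamma^2+M\tau^2\quad\text{and}\quad V(\tau)>\mu_0\tau\qquad(0<\tau\le\beta).
\end{equation}
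The first inequality follows by integrating \eqref{Vode}. For the second, at a first point with $V=\mu_0\tau$, inequality \eqref{Vode} would give $dV/d\tau>\mu_0$, which is impossible.

\medskip
\noindent\emph{Step 2. An upper bound for $v$ upstream of $x_N$.}
Fix $\tau\in(0,\beta]$ and put $\mu=V(\tau)/\tau>\mu_0$. We show that
\begin{equation}\label{barrier}
v(x)<\mu z(x)\quad\text{whenever }z(x)\ge\tau .
\end{equation}
Let $\xi<x_N$ be the last point with $z=\tau$. If $v(\xi)\le0$, then \eqref{barrier} holds at $\xi$. Otherwise, let $\xi'$ be the first zero of $v$ in $(\xi,x_N)$, or $\xi'=x_N$ if there is none. On $[\xi,\xi']$ we have $v\ge0$ and $0\le z\le\beta<1/2$. By \eqref{vprime},
\[
(v^2-Mz^2)'\ge2v\big[(M-K)z+a(1-2z)v\big]\ge0 .
\]
At $\xi'$ we have $v^2-Mz^2\le\gamma^2$. Thus $v(\xi)^2\le\gamma^2+M\tau^2<V(\tau)^2$ by \eqref{Vbounds}, and again \eqref{barrier} holds at $\xi$.

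On $[0,\xi]$ we have $0<z\le1$, and $E=v-\mu z$ satisfies
\[
E'-\big(\mu+a(1-2z)\big)E\ge z\big(\mu^2+a\mu(1-2z)-K\big)\ge z(\mu^2-a\mu-M)\ge0 .
\]
Since $E(\xi)<0$, it follows that $E<0$ on $[0,\xi]$. This proves \eqref{barrier}.

\medskip
\noindent\emph{Step 3. The constant $\sqrt2$.}
For $0\le s\le1$ define
\[
\sigma(s)=\max\big\{\tau/V(\tau):0\le\tau\le\min(s,\beta)\big\}.
\]
This function is continuous and nondecreasing, and it is constant on $[\beta,1]$. By \eqref{barrier}, $z>\sigma(z)v$ on $(0,x_N)$. Hence
\[
\int_0^{x_N}f(z)\,dx>\int_0^{x_N}(1-z)\sigma(z)(-z')\,dx=\int_0^1(1-s)\sigma(s)\,ds .
\]
Downstream of $x_N$,
\[
-\int_{x_N}^Lf(z)\,dx=\int_0^\beta\frac{s(1+s)}{V(s)}\,ds\le\int_0^\beta(1+s)\sigma(s)\,ds .
\]
Subtracting, we obtain
\begin{equation}\label{positive}
\begin{aligned}
\int_0^Lf(z_N)\,dx&>\sigma(\beta)\frac{(1-\beta)^2}2-\int_0^\beta2s\,\sigma(s)\,ds\\
&\ge\frac{\sigma(\beta)}2\big(2-(1+\beta)^2\big)\ge0 .
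\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 4. Comparison with the fastest species.}
On $[x_1,x_N]$ we have $f(z_N)\ge0\ge f(z_1)$, so $z_N-z_1$ is nondecreasing there. Consequently,
\[
z_N(x_1)\le-z_1(x_N)<\beta<\tfrac12 .
\]
On $[0,x_1]$ all $z_i$ are nonnegative, so $g$ is nonincreasing. Lemma \ref{rearr}, applied with $T=x_1$, $p=1-z_1$ and $\tilde p=1-z_N$, yields
\[
\int_0^{x_1}f(z_N)\,dx\ge\int_0^{x_1}f(z_1)\,dx .
\]
On $[x_1,L]$ we have $f(z_N)\ge f(z_1)$ pointwise. This was just noted on $[x_1,x_N]$, and on $[x_N,L]$ it follows from $z_1\le z_N\le0$. Integrating the equations for $z_N$ and $z_1$ and using \eqref{positive}, we find
\[
z_N(L)-z_1(L)=a_N\int_0^Lf(z_N)\,dx-a_1\int_0^Lf(z_1)\,dx\ge(a_N-a_1)\int_0^Lf(z_N)\,dx>0 .
\]
This contradiction proves part (i).

For part (ii), Lemma \ref{signs}(c) gives $z_2>z_1$ for small $x>0$. If $z_2(L)\le z_1(L)$, the two functions therefore agree at some point of $(0,L]$. Their common value is negative by Lemma \ref{signs}(c). It is less than $1-\sqrt2$ by part (i), applied up to that point. Lemma \ref{signs}(b) now gives $z_1(L)<1-\sqrt2$. \qed

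\section{Proof of Theorem \ref{weak}}\label{appB}

Let $q\le1$. The constants $C,C_1,C_2$ depend only on $G,b,r$ and the diffusion rates, and $\|\cdot\|$ is the supremum norm on $G$. For a solution of \eqref{system}, put
\[
h=r-U,\qquad w_i=u_i'/u_i,\qquad\rho(t)=\|h(\cdot,t)\|+\sum_i\|w_i(\cdot,t)\| .
\]

\noindent\emph{Step 1. Uniform estimates.}
After a time shift, $u_i\le r+1$ for $t\ge-2$, so $|h|\le C$. Write $u_i=e^{qx/(2d_i)}\tilde u_i$ with $x=-\operatorname{dist}(\cdot,e_0)$. Then $\tilde u_i$ solves a heat equation with bounded potential, its derivative is balanced, and it satisfies Robin conditions with coefficients in $[0,C]$. We compare it with the heat flows with Robin coefficients $0$ and $C$, whose kernels at time $1$ lie between positive constants. This gives
\begin{equation}\label{harnack}
\max_Gu_i(\cdot,t)\le C\min_Gu_i(\cdot,t)\qquad(t\ge-1).
\end{equation}
By \eqref{harnack} and the parabolic $L^p$ estimates, $h$ and the $w_i$ are bounded and H\"older continuous in $(x,t)$ on each edge for $t\ge0$. These bounds are uniform in $q$ and in the solution. The same substitution shows that $\lambda(d_i,r)\to r$ as $q\to0$, so all $\theta_i$ are positive for small $q$.

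We have $\partial_t\log u_i=d_iw_i'+d_iw_i^2-qw_i+h$, and $w_i$ is balanced. Therefore
\begin{equation}\label{log}
\frac d{dt}\int_G\log u_i=\int_G(d_iw_i^2-qw_i)+\int_Gh-bqA_0 .
\end{equation}
For the classical Lotka--Volterra entropy \cite{Goh}, it follows that
\[
\frac d{dt}\int_G(U-r\log u_i)\le-\int_G\big(h^2+rd_iw_i^2\big)+Cq .
\]
This entropy is bounded below, so
\begin{equation}\label{average}
\limsup_{t\to\infty}\frac1t\int_0^t\!\int_G\Big(h^2+\sum_iw_i^2\Big)\le Cq .
\end{equation}

\noindent\emph{Step 2. The profile of a nearly constant solution.}
Define
\[
D(t)=\min_{\kappa\in I}\Big(\|h+q\zeta_\kappa'\|+\sum_i\|w_i-q\zeta_\kappa/d_i\|\Big).
\]
We claim that for every $\varepsilon>0$ there are $\eta,T>0$, independent of $q$ and of the solution, such that for $t\ge T$,
\begin{equation}\label{improve}
\delta:=q+\sup_{[t-T,t]}\rho\le\eta\quad\Longrightarrow\quad D(t)\le\varepsilon\delta .
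\end{equation}
Otherwise there is a sequence of counterexamples with $\delta\to0$ and $T\to\infty$. Shift the time $t$ to $0$ and set
\[
\psi_i=\frac1\delta\log\frac{u_i}{u_i(e_0,0)},\qquad H=\frac h\delta .
\]
On $[-T,0]$ we have $|\psi_i'|\le1$, $|H|\le1$ and $\partial_t\psi_i=d_i\psi_i''+H+O(\delta)$. By \eqref{log}, the mean of $\psi_i$ changes at a bounded rate, so $\psi_i$ is locally bounded. Pass to a subsequence with $q/\delta\to\omega$ and $u_i(e_0,0)\to m_i\ge0$, where $\sum_im_i=r$. Note that
\[
H=H(e_0,0)-\sum_iu_i(e_0,0)\,\frac{e^{\delta\psi_i}-1}\delta .
\]
By the $L^p$ estimates we may assume that $\psi_i$, $\psi_i'$ and $H$ converge locally uniformly on $G\times(-\infty,0]$. The limits satisfy
\begin{equation}\label{linearlimit}
\partial_t\psi_i=d_i\psi_i''+H,\qquad H+\sum_im_i\psi_i=\text{constant}.
\end{equation}
Moreover, $d_i\psi_i'$ is balanced, and it equals $\omega$ at the sources and $(1-b)\omega$ at $e_0$.

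Let $\kappa^2=\sum_im_i/d_i$, so that $\kappa\in I$. The functions
\[
\tilde\psi_i=\psi_i-\frac{\omega\zeta_\kappa'}{\kappa^2d_i},\qquad\tilde H=H+\omega\zeta_\kappa'
\]
are continuous on $G$ and also satisfy \eqref{linearlimit}. The derivatives $\tilde\psi_i'$ are bounded, balanced and zero at the boundary vertices.

Take an eigenfunction of $-d^2/dx^2$ under these Neumann--Kirchhoff conditions, with eigenvalue $\nu>0$. The corresponding Fourier coefficients $\xi_i(t)$ of $\tilde\psi_i$ are bounded on $(-\infty,0]$ and satisfy
\[
\dot\xi_i=-\nu d_i\xi_i-\sum_lm_l\xi_l,\qquad\text{so that}\qquad
\frac d{dt}\sum_im_i\xi_i^2\le-2\nu d_N\sum_im_i\xi_i^2 .
\]
Boundedness as $t\to-\infty$ gives first $m_i\xi_i=0$ for all $i$, and then $\xi_i=0$. Thus $\tilde\psi_i$ and $\tilde H$ depend only on $t$. Now \eqref{linearlimit} gives $\partial_t\tilde H=-r\tilde H$, and boundedness forces $\tilde H=0$. Hence $D(0)/\delta\to0$ along the subsequence. This contradiction proves \eqref{improve}.

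\medskip
\noindent\emph{Step 3. Every solution acquires this profile.}
Fix $\varepsilon\le1/4$, with $\eta$ and $T$ as in \eqref{improve}. Note that $\rho\le D+C_1q$. If $q$ is small, every solution has a time interval of length $T$ on which $\rho<\eta/2$. Indeed, otherwise the uniform H\"older bounds would bound the left-hand side of \eqref{average} from below by a positive constant independent of $q$.

Take also $q\le\eta/2$ and $C_1q<\eta/4$. If $\rho\le\eta/2$ on $[t-T,t]$, then \eqref{improve} gives $\rho(t)<\eta/2$. By continuity, $\rho<\eta/2$ at all later times, and \eqref{improve} applies at all of them. Thus $\rho_\infty=\limsup_{t\to\infty}\rho$ satisfies $\rho_\infty\le C_1q+(q+\rho_\infty)/4$. It follows that
\[
\limsup_{t\to\infty}D(t)\le C_2\varepsilon q ,
\]
with $C_2$ independent of $\varepsilon$.

\medskip
\noindent\emph{Step 4. Selection.}
For large $t$ we have $w_i=q\zeta_{\kappa(t)}/d_i+O(\varepsilon q)$ for all $i$, with some $\kappa(t)\in I$. By \eqref{log},
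\[
\frac d{dt}\int_G\log\frac{u_i}{u_l}=q^2\Big[\Big(\frac1{d_l}-\frac1{d_i}\Big)S(\kappa(t))+O(\varepsilon)\Big].
\]
Take $i=1$ if $S>0$ on $I$, and $i=N$ if $S<0$ on $I$. Choose $\varepsilon$ small, and then $q_0$ as in Step 3. For every $l\ne i$, the right-hand side is eventually bounded below by a positive constant. Since $u_i$ is bounded, $\int_G\log u_l\to-\infty$, and \eqref{harnack} gives $u_l\to0$ uniformly. Finally, $u_i\to\theta_i$ by comparison, as at the start of the proof of Lemma \ref{criterion}. \qed

\section{Proof of Theorem \ref{star}}\label{appC}

We first prove (i). Take a nonnegative steady state with $u_2>0$, and suppose that $\lambda(d_1,r-U)\le0$. By Lemma \ref{criterion}, it suffices to reach a contradiction. Lemma \ref{shoot} shows that $z_1$ and $z_2$ exist on $G$ and that
\begin{equation}\label{mouth}
z_1(e_0)\ge z_2(e_0)=0 .
\end{equation}
Denote the confluence by $e$.

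\medskip
\noindent\emph{Step 1. Positivity of $g$.}
On $k_0$, the functions $y_i=u_i'/q$ and $g$ satisfy \eqref{lin}, and $y_i(e_0)=0$. This linear system is cooperative when it is integrated upstream. If $g(e_0)\le0$, it gives $g(e)\le0$ and $z_2^0(e)\le0$. As $z_2$ is balanced, some tributary then has $z_2^j(e)\le0$. Proposition \ref{order}(iii) gives $g(e)>0$, a contradiction. Hence $g(e_0)>0$, and so $g>0$ on $k_0$. By Proposition \ref{order}(iii), $g>0$ on every tributary as well. As in Lemma \ref{signs}(a), it follows that $z_i<1$ away from the sources.

\medskip
\noindent\emph{Step 2. The longest tributary.}
On $k_0$, a function $z_i$ that reaches $(-\infty,0]$ decreases strictly from then on. So \eqref{mouth} gives $z_i^0\ge0$ on $k_0$. The balance condition yields
\[
A_1\big(1-z_i^1(e)\big)\le\sum_{j=1}^nA_j\big(1-z_i^j(e)\big)=A_0\big(1-z_i^0(e)\big)\le A_0 .
\]
Therefore $z_i^1(e)\ge1-\sqrt2$ for $i=1,2$.

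\medskip
\noindent\emph{Step 3. Ordering on every tributary.}
We claim that $z_2^j(e)>z_1^j(e)$ for $1\le j\le n$. If this fails for some $j$, then Proposition \ref{order}(ii) and Step 2 give
\[
z_i^j(e)<1-\sqrt2\le z_i^1(e),\qquad i=1,2.
\]
Parametrize $k_j$ and $k_1$ by the distance $s$ upstream from $e$. On both edges $du_i/ds=-a_iz_iu_i$, and the densities agree at $s=0$. As long as $z_i^j<z_i^1$ for both species, we thus have $u_i^j\ge u_i^1$ and $g^j\le g^1$. Consequently,
\[
\frac d{ds}(z_i^1-z_i^j)\ge-a_i(1-z_i^1-z_i^j)(z_i^1-z_i^j).
\]
Neither difference can reach zero on $[0,l_j]\subset[0,l_1]$. At $s=l_j$ we obtain $1=z_i^j<z_i^1\le1$, which is impossible. The claim follows.

Averaging over the tributaries gives $z_2^0(e)>z_1^0(e)$. Since $f(z_2)\ge0$ on $k_0$, equation \eqref{diff} yields $z_2(e_0)>z_1(e_0)$. This contradicts \eqref{mouth} and proves (i).

\medskip
We next prove (ii). Put $\hat b=A_0/A_1>\sqrt2$. Let $\hat S$ be the selection index of a single river with length $L$, area $A_1$ and loss parameter $\hat b$. By Lemma \ref{limit} and scaling, we can fix $L$ so large that $\hat S<0$ on $I$.

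Set $l_1=L$, and give all other edges the length $\varepsilon<L$. In \eqref{energy}, test with the function that equals $1$ on the short tributaries, equals $0$ on $k_0$, and falls linearly from $1$ to $1-\hat b$ on $k_1$. This function is balanced, so the energy of $\zeta_\kappa$ is bounded uniformly in $\varepsilon$ and $\kappa\in I$. By the Cauchy--Schwarz inequality, $\zeta_\kappa=1+O(\sqrt\varepsilon)$ on the short tributaries and $\zeta_\kappa=O(\sqrt\varepsilon)$ on $k_0$. The balance condition gives $\zeta_\kappa^1(e)=1-\hat b+O(\sqrt\varepsilon)$. Hence $S\to\hat S$ uniformly on $I$ as $\varepsilon\to0$. For small $\varepsilon$, Theorem \ref{weak}(ii) applies. \qed

\end{appendices}

\begin{thebibliography}{99}

\bibitem{CSSW} S. Chen, J. Shi, Z. Shuai and Y. Wu, Evolution of dispersal in advective patchy environments, arXiv:2212.01522.

\bibitem{DHMP} J. Dockery, V. Hutson, K. Mischaikow and M. Pernarowski, The evolution of slow dispersal rates: a reaction diffusion model, \emph{J. Math. Biol.} 37 (1998), 61--83.

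\bibitem{Goh} B. S. Goh, Global stability in many-species systems, \emph{Amer. Nat.} 111 (1977), 135--143.

\bibitem{HLL} W. Hao, K.-Y. Lam and Y. Lou, Ecological and evolutionary dynamics in advective environments: critical domain size and boundary conditions, \emph{Discrete Contin. Dyn. Syst. Ser. B} 26 (2021), 367--400.

\bibitem{Hastings} A. Hastings, Can spatial variation alone lead to selection for dispersal?, \emph{Theor. Popul. Biol.} 24 (1983), 244--251.

\bibitem{HZ} M. He and P. Zhou, On a class of competition-diffusion-advection systems: multiple species, arXiv:2611.40396.

\bibitem{HSW} S. B. Hsu, H. L. Smith and P. Waltman, Competitive exclusion and coexistence for competitive systems on ordered Banach spaces, \emph{Trans. Amer. Math. Soc.} 348 (1996), 4083--4094.

\bibitem{JLL} H. Jiang, K.-Y. Lam and Y. Lou, Three-patch models for the evolution of dispersal in advective environments: varying drift and network topology, \emph{Bull. Math. Biol.} 83 (2021).

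\bibitem{JPS} Y. Jin, R. Peng and J. Shi, Population dynamics in river networks, arXiv:1904.07395.

\bibitem{LL} Y. Lou and F. Lutscher, Evolution of dispersal in open advective environments, \emph{J. Math. Biol.} 69 (2014), 1319--1342.

\bibitem{LZ} Y. Lou and P. Zhou, Evolution of dispersal in advective homogeneous environment: the effect of boundary conditions, \emph{J. Differential Equations} 259 (2015), 141--171.

\bibitem{QW} Y. Qi and Y. Wang, A proof of the slow-dispersal conjecture for three competing species, arXiv:2612.21406.

\bibitem{Ramirez} J. M. Ramirez, Population persistence under advection-diffusion in river networks, \emph{J. Math. Biol.} 65 (2012), 919--942.

\bibitem{SCA} J. Sarhad, R. Carlson and K. E. Anderson, Population persistence in river networks, \emph{J. Math. Biol.} 69 (2014), 401--448.

\bibitem{SG} D. C. Speirs and W. S. C. Gurney, Population persistence in rivers and estuaries, \emph{Ecology} 82 (2001), 1219--1237.

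\bibitem{VSL} O. Vasilyeva, D. Smith and F. Lutscher, Evolution of dispersal in river networks, \emph{Bull. Math. Biol.} 86 (2024), 140.

\bibitem{YL} A. Yan and K.-Y. Lam, Selection for slow dispersal in multispecies competition: a computer-assisted proof, arXiv:2612.35788.

\bibitem{YC} W. Yan and S. Chen, Global dynamics of a two-species competition patch model in a Y-shaped river network, arXiv:2502.11348.

\end{thebibliography}

\end{document}
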